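\documentclass[fleqn,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\cL}{\mathcal L}
\newcommand{\bu}{\mathbf u}
\newcommand{\sP}{\mathsf P}
\newcommand{\sQ}{\mathsf Q}
\allowdisplaybreaks

\begin{document}

\begin{flushleft}
{\LARGE\bf On symmetry-integrable evolution systems invariant under
two-variable Möbius transformations}
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}:
We classify the symmetry-integrable evolution systems that are invariant under
the two-variable Möbius transformation and whose two velocity components are
functions of the two basic invariants. Apart from flows that only change the
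parameter on a curve, there are exactly five families. A single regular symmetry
of sufficiently high order on both branches of the dispersion relation forces a
system into this list. We give a hierarchy of symmetries for each family.

\section{Introduction: the scalar equations as a guide}

The simplest evolution equations that admit the one-variable Möbius
transformation are
\begin{gather}\label{scalar}
u_t=u_xF(S),\qquad S=\{u,x\}=\frac{u_{xxx}}{u_x}-\frac32\frac{u_{xx}^2}{u_x^2}.
\end{gather}
Their symmetry-integrable cases were found by Euler and Euler \cite{EE19}, and can
be summarised as
\begin{gather}\label{quad}
F'=\mathcal Q^{-3/2},\qquad \mathcal Q\ \text{a non-zero polynomial of degree at most two}.
\end{gather}
Up to affine changes, $F$ is then $S$, $(S-s_0)^{-1/2}$, $(S-s_0)^{-2}$ or
$(S-s_0)\mathcal Q^{-1/2}$. Each of these equations has symmetries
$u_\tau=u_xG(S,S_x,\ldots)$ of arbitrarily high order, polynomial in the
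derivatives of $S$ \cite{EE19,EE20}. (The second case appears there with $s_0=0$.
For $s_0\ne0$ it is the Harry Dym flow of the Camassa--Holm hierarchy \cite{CH}.)

Euler, Euler and Nucci \cite{EEN21,EEN22} computed invariants of the two-variable
Möbius transformation
\begin{gather}\label{Mob}
u_i\mapsto\frac{a_{i1}u_1+a_{i2}u_2+a_{i3}}{a_{31}u_1+a_{32}u_2+a_{33}},
\qquad i=1,2,\qquad \det(a_{ij})=1 .
\end{gather}
In \cite{EEN22} they asked whether any invariant systems are symmetry-integrable,
as in the scalar case, and stated that no invariant evolution system exists.
Such systems do exist. They were described by González-López, Hernández Heredero
and Marí Beffa \cite{GHM}, and the invariants in two independent variables were
determined in \cite{MO}. Integrable examples are also known: the Boussinesq flows,
recently treated in this form by Nijhoff, Peng, Zhang and Zhang \cite{NPZZ}, and
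the Kaup--Kupershmidt motions of plane curves \cite{Musso}. The classification of
two-component systems in \cite{MNW26} concerns homogeneous polynomial systems. To
our knowledge, no counterpart of (\ref{quad}) has been found for (\ref{Mob}).

We obtain this counterpart in Theorem \ref{main}. Section 3 derives integrability
conditions, Section 4 solves them, and Section 5 constructs the hierarchies. All
functions are complex analytic, and we work locally near generic points.

\section{Evolution systems for two dependent variables}

\subsection{The invariants and the invariant flows}

Let $\bu=(u_1,u_2)$, $D=D_x$ and
\begin{gather*}
W=\det(\bu_x,\bu_{xx}),\qquad \kappa=\frac{W_x}{3W},\qquad
\varrho=\frac{\det(\bu_{xx},\bu_{xxx})}{W}.
\end{gather*}
The components of $W^{-1/3}(1,u_1,u_2)$ span the kernel of
\begin{gather}\label{L}
L=D^3+2pD+p_x+q,\qquad 2p=\varrho+3\kappa_x-3\kappa^2,\qquad
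q=\kappa_{xx}-2\kappa^3+\varrho\kappa-p_x .
\end{gather}
The functions $p$ and $q$ are the Wilczynski invariants of the curve $\bu(x)$
under (\ref{Mob}). Under $x=x(y)$ they become $x_y^2p+\{x,y\}$ and $x_y^3q$.

Every autonomous invariant evolution system can be written as
\begin{gather}\label{flow}
\bu_t=(A-b_x)\,\bu_x+2b\,(\bu_{xx}-2\kappa\bu_x),
\end{gather}
where $A$ and $b$ depend on $p$, $q$ and their $x$-derivatives \cite{GHM}. Under
$x=x(y)$ they become $A/x_y$ and $b/x_y^2$. The invariants $w=(p,q)$ evolve by
\begin{gather}\label{J}
w_t=J\binom Ab,\qquad
J=\begin{pmatrix}E&3qD+2q_x\\ 3qD+q_x&-\frac13\Delta\end{pmatrix},\qquad
E=D^3+2pD+p_x,\\
\Delta=D^5+10pD^3+15p_xD^2+(9p_{xx}+16p^2)D+2p_{xxx}+16pp_x .\nonumber
\end{gather}
Here $J$ is the second Adler--Gelfand--Dickey Hamiltonian operator
\cite{GHM,DIZ,Dickey}. An invariant flow that fixes $p$ and $q$ is an infinitesimal
Möbius transformation commuting with $SL(3)$, so it is zero. Hence two flows
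(\ref{flow}) commute if and only if the induced flows (\ref{J}) commute.

The analogue of (\ref{scalar}) is the class
\begin{gather}\label{class}
A=A(p,q),\qquad b=b(p,q)\not\equiv0 .
\end{gather}
Just as (\ref{scalar}) consists of the flows with a Hamiltonian density depending
only on $S$, this class contains the flows with a density $H(p,q)$, for which
$(A,b)=(H_p,H_q)$. We do not assume that the system is Hamiltonian. We leave out
$b\equiv0$, since such a flow only changes the parameter on a fixed curve. Adding a
constant to $A$ does not affect the symmetries.

\begin{remark}
In the notation of \cite{EEN22} we have $\omega_{41}=6p$ and $\omega_{42}=3q+p_x$,
and (\ref{flow}) gives $\omega_1=1/(2b)$ and $\omega_2=(3A+b_x)/(4b)$.
\end{remark}

\subsection{The classification}

Constant states $w$ solve (\ref{J}). Put $z=k^2$. On perturbations proportional to
$e^{kx}$ the linearised system acts by the matrix
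\begin{gather}\label{M}
M(k)=k\left[A+b\begin{pmatrix}0&2\\-\frac23(z+8p)&0\end{pmatrix}
+\begin{pmatrix}z+2p&3q\\3q&-\frac13(z+2p)(z+8p)\end{pmatrix}
\begin{pmatrix}A_p&A_q\\b_p&b_q\end{pmatrix}\right].
\end{gather}
Its eigenvalues are $\omega_\pm=k(A+y_\pm)$, where $y^2-\mathcal Ty+\mathcal D=0$ and
\begin{gather}
\mathcal T=(z+2p)A_p+3q(A_q+b_p)-\tfrac13(z+2p)(z+8p)b_q,\nonumber\\
\label{disp}
\mathcal D=\tfrac23b(z+8p)\big[2b+3qb_q+(z+2p)(A_q+b_p)\big]-6bqA_p\\
\qquad-\tfrac13(A_pb_q-A_qb_p)\big[(z+2p)^2(z+8p)+27q^2\big].\nonumber
\end{gather}
The two branches $\omega_\pm$ are Laurent series in $k^{-1}$. Their expansions in
Section 4 show that they are always distinct.

A \emph{regular symmetry} is a flow (\ref{flow}) that commutes with the system and
whose coefficients are analytic functions of $p,q$ and finitely many derivatives
near some constant state. Its matrix $\tilde M(k)$ commutes with $M(k)$, so it has
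eigenvalues $\Omega_\pm$ on the eigenvectors of $\omega_\pm$. The \emph{height} of
the symmetry is the smaller of the degrees of $\Omega_\pm$ in $k$. We call the
system \emph{symmetry-integrable} if it has regular symmetries of arbitrarily large
height. Both branches are needed here: otherwise family 3 below would qualify with
an arbitrary function $F$.

\begin{theorem}\label{main}
There is an absolute constant $N_0$ such that the following are equivalent for a
system (\ref{flow}), (\ref{class}).
\begin{enumerate}
\item[(i)] It is symmetry-integrable.
\item[(ii)] It has one regular symmetry of height at least $N_0$.
\item[(iii)] Up to a constant added to $A$, it belongs to one of these families:
\end{enumerate}
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{clll}
 &$A$&$b$&conditions\\ \hline
1&$c_1q$&$c_1p+c_2$&$(c_1,c_2)\ne(0,0)$\\
2&$0$&$c\,(q-q_0)^{-2/3}$&$cq_0\ne0$\\
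3&$F(p)$&$c\,q^{-2/3}$&$c\neq0$; $F=0$ or $F$ as in (\ref{quad})\\
4&$2\mu p+3\mu^2q/(2c)$&$c$&$c\mu\ne0$\\
5&$c_1(p-p_0)^{-1/2}$&$c_2\,(p-p_0)^{-1}$&$3c_1^2+32c_2^2=0$, $c_2\ne0$
\end{tabular}
\end{center}
\end{theorem}

\noindent{\bf Example 2.1:} Family 1 with $c_1=0$, $c_2=\frac12$ is the invariant
Boussinesq system $\bu_t=\bu_{xx}-2\kappa\bu_x$. Family 2 is fully nonlinear. With
$Q=q-q_0$ it induces
\begin{gather*}
p_t=3cq_0\,(Q^{-2/3})_x,\qquad Q_t=-\tfrac c3\,\Delta\,Q^{-2/3}.
\end{gather*}
Families 4 and 5 are not gradient flows for $J$, and their leading matrix is a
Jordan block. Family 5 is real for $p<p_0$.

\section{Integrability conditions}

In Sections 3 and 4 we assume that the system has a regular symmetry of height at
least $N_0$. Each argument needs only an absolute lower bound on the height, and
$N_0$ is the largest of these bounds. Primes denote derivatives of functions of one
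variable, and $f\simeq0$ means that $f$ is a total $x$-derivative.

Let $K$ and $G$ be the right-hand sides of (\ref{J}) for the system and for the
symmetry, and let $K_*$ and $G_*$ be their linearisations. Commutativity gives
\begin{gather}\label{comm}
D_tG_*-[K_*,G_*]=D_\tau K_*,
\end{gather}
where the right-hand side has order at most five.

The dispersionless part of the system is $w_t=Vw_x$, with $V=M_k(0)$. A function
$\varphi(p,q)$ is conserved by it when $\nabla\varphi\,V$ is a gradient. By
(\ref{M}) this means $\cL\varphi=0$, where
\begin{gather}\label{calL}
\cL\varphi=\Gamma_1\varphi_{pq}+\Gamma_2\varphi_{qq}+\Gamma_3\varphi_{pp}
+(b_p-A_q)\varphi_p+(2A_p+\tfrac{16}3pb_q)\varphi_q,\\
\Gamma_1=2pA_p+3q(b_p-A_q)+\tfrac{16}3p^2b_q,\qquad
\Gamma_2=3qA_p-\tfrac{16}3p(b+pb_p),\nonumber\\
\Gamma_3=-2b-2pA_q-3qb_q.\nonumber
\end{gather}
We define the symmetric form $\Gamma$ by
$2\Gamma(\varphi,\chi)=\cL(\varphi\chi)-\varphi\cL\chi-\chi\cL\varphi$.

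The first lemma derives from the symmetry a truncated form of the asymptotic
integrability condition of Kamchatnov and Shaykin \cite{KS,Kam}.

\begin{lemma}\label{disless}
With $\tilde V=\tilde M_k(0)$, each branch satisfies
\begin{gather}\label{dag}
\nabla\Omega\,(V-\omega_k)+\Omega_k\nabla\omega=\nabla\omega\,\tilde V .
\end{gather}
If $\omega=ak^n+\cdots$ with $n\ge2$, there is a series
$k(\lambda)=k_{-1}\lambda+k_0+k_1\lambda^{-1}+\cdots$, with $k_{-1}=a^{-1/n}$, such that
\begin{gather}\label{series}
\omega(k(\lambda))=\lambda^n+\sigma_{-1}\lambda+\sigma_0+\sigma_1\lambda^{-1}+\cdots,
\qquad \nabla\sigma_j=\nabla k_j\,V\quad(j\le3).
\end{gather}
In particular, $\cL k_j=0$ for $j\le3$.
\end{lemma}

\begin{proof}
Expand the symbols in (\ref{comm}) about a constant state and keep the terms linear
in $w_x$. Up to commutators with $M$ and $\tilde M$ we get
\begin{gather*}
\nabla\tilde M\cdot Vw_x-M_kD\tilde M+\tilde M_kDM=\nabla M\cdot\tilde Vw_x .
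\end{gather*}
Take a diagonal entry in the common eigenbasis. The commutators drop out, and the
terms with derivatives of eigenvectors cancel between the two products. This is
(\ref{dag}).

Let $\Omega=rk^N+\cdots$. The top term of (\ref{dag}) gives $r=ca^{N/n}$ with $c$
constant. Put $\lambda=(\Omega/c)^{1/N}$ and solve for $k$. Since
$\nabla\lambda=-\lambda_k\nabla k$, equation (\ref{dag}) becomes
$\nabla k\,V=\nabla[\omega(k(\lambda))]+O(\lambda^{6-N})$. So for $N\geq10$ the
coefficients of $\lambda^2,\ldots,\lambda^n$ in $\omega(k(\lambda))$ are constant. A
change of $\lambda$ with constant coefficients gives (\ref{series}).
\end{proof}

For a branch $\omega=\mu k^3+\nu k+\cdots$ we obtain, with $h=\mu^{-1/3}$ and
$\nabla\sigma=\nabla h\,V$,
\begin{gather}\label{k1}
k_{-1}=h,\qquad k_0=0,\qquad 3k_1=h(\sigma-h\nu).
\end{gather}

\begin{lemma}\label{canon}
Suppose that, after a change of unknowns, the leading matrix of $K_*$ has distinct
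eigenvalues. Then $K_*$ is gauge equivalent to a diagonal matrix of formal
pseudo-differential operators. If $\Lambda=aD^n+a_1D^{n-1}+\cdots$ is a diagonal
entry, then $a^{-1/n}$ (for $n\ge2$), $a_1/a$ (for $n\ge3$) and
$\operatorname{res}\Lambda^{1/n}$ (for $n\ge4$) are conserved densities of (\ref{J}).
\end{lemma}

\begin{proof}
The formal diagonalisation is that of \cite{MSS}. The diagonal part of the
transformed equation (\ref{comm}) gives an operator $R$ for which $D_tR-[\Lambda,R]$
has absolutely bounded order. On constant states $R$ has symbol $\Omega$, so its
order is at least $N_0$. Thus $R$ is a formal symmetry of high rank, and the three
expressions are the first canonical densities of \cite{MSS}.
\end{proof}

\begin{lemma}\label{zero}
Let $\varphi(p,q)$ be a conserved density of (\ref{J}). Then $\cL\varphi=0$. If $b$
is not constant, then $\varphi_q=\alpha b+\beta$ with constants $\alpha,\beta$; in
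this case put $\gamma=\frac23\beta b$. If $b$ is constant, put
$\gamma=-\frac23b\varphi_q$. Then
\begin{gather}\label{Z3}
\varphi_pA_{xxx}+\gamma p_{xxx}\simeq0 .
\end{gather}
If $A_q\ne0$, there are constants $c_i$ such that
\begin{gather}\label{Zaff}
\varphi_p=c_1A+c_2p+c_3,\qquad \gamma=c_2A+c_4p+c_5 .
\end{gather}
If $A_q=0$, then $\varphi_{pq}A_{xxx}+\gamma_qp_{xxx}=0$. If moreover $\gamma=0$ and
$A$ is not constant, then $\varphi_p$ is affine in $A$.
\end{lemma}

\begin{proof}
Suppose that $fD^ng\simeq0$, where $n=3$ or $5$ and $f,g$ are functions of $(p,q)$
with $g$ not constant. Take $g$ as a coordinate and apply its Euler operator. This
gives $D^nf=f_gD^ng$, so $f$ is affine in $g$.

Now split $D_t\varphi\simeq0$ by the number of $x$-derivatives. One derivative gives
$\cL\varphi=0$. Five give $\varphi_qD^5b\simeq0$, hence the claim on $\varphi_q$.
Three give (\ref{Z3}), because $\Delta$ is skew-adjoint. If $A_q\ne0$, use $(A,p)$ as
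coordinates. The Euler operators applied to (\ref{Z3}) show that $D^3\varphi_p$ and
$D^3\gamma$ are linear combinations of $A_{xxx}$ and $p_{xxx}$. So $\varphi_p$ and
$\gamma$ are affine, and comparing coefficients gives (\ref{Zaff}). If $A_q=0$, apply
the Euler operator for $q$, and use the first paragraph for the last claim.
\end{proof}

Let $\Theta=2p\partial_p+3q\partial_q$; we also write $\Theta$ for the column
$(2p,3q)^T$. A function has \emph{weight} $j$ if $\Theta f=jf$. The system is
\emph{homogeneous} if $A$ has weight $-1$, up to a constant, and $b$ has weight $-2$.
The next lemma deals with homogeneous systems that pass the previous tests.

\begin{lemma}\label{shift}
Let the system be homogeneous, with the constant in $A$ removed. Suppose that
$V\ne0$, that neither branch is linear in $k$, and that the leading terms of
$\omega_\pm$ differ. Then for all small $p_0$ the system
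$\big(A(p-p_0,q),b(p-p_0,q)\big)$ also has a regular symmetry of height at least $N_0$.
\end{lemma}

\begin{proof}
We first note, as in the symbolic method \cite{MN}, that a regular symmetry vanishes
if its linear part at one generic constant state vanishes. Indeed, its lowest Taylor
term, of degree $d\ge2$, commutes with the linearised system. So each component of
its symbol is annihilated by a factor
$\omega_a(k_1+\cdots+k_d)-\sum_i\omega_{a_i}(k_i)$. This factor is not zero, because
$\omega_a$ is not linear.

Homogeneity gives $V\Theta=0$ and $\Theta\omega=-k\omega_k$. Since $\tilde V$ commutes
with $V\neq0$, we have $\tilde V\Theta=g\Theta$ for a function $g$. Contracting
(\ref{dag}) with $\Theta$ yields $\Theta\Omega+k\Omega_k=gk$ on both branches. The
left-hand side is the eigenvalue of the symmetry obtained by differentiating $G$
along the scaling of $x$. By the first paragraph, that symmetry is $g_0w_x$ with $g_0$
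constant. Hence $G-g_0w_x$ is invariant under scaling.

Substitute $x=(e^{\theta X}-1)/\theta$, for which $\{x,X\}=-\theta^2/2=:p_0$. The
system becomes the shifted system. The scale-invariant symmetry becomes a symmetry
without explicit $X$, and it is regular for small $\theta$. The Laurent coefficients
of $\Omega_\pm$ are analytic in $\theta$, so their degrees do not drop.
\end{proof}

\section{Solving the conditions}

We prove that (ii) implies (iii). Constant factors in densities are ignored.

\subsection{Fifth-order dispersion: $b_q\ne0$}

Put
\begin{gather*}
h=b_q^{-1/5},\qquad m=10p-3A_qb_p/b_q^2,\qquad \mu=A_p-A_qb_p/b_q .
\end{gather*}
In the unknowns $(\delta p,\delta b)$ the off-diagonal entries of $K_*$ have order at
most three. Diagonalisation therefore changes the diagonal entries only in order at
most one, and
\begin{gather*}
\Lambda_+=-\tfrac13b_q(D^5+mD^3)+O(D^2),\qquad \Lambda_-=\mu D^3+O(D^2).
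\end{gather*}
By Lemma \ref{canon} the following densities are conserved:
\begin{gather}\label{three}
h,\qquad \rho=\frac mh-\frac{5h_x^2}{h^3},\qquad \mu^{-1/3}\quad(\text{if }\mu\ne0).
\end{gather}
To find the residue $\rho$, put $D_y=h^{-1}D$ and $\theta=(1/h)_x$. Then $h^{-5}D^5$
is conjugate to
$(D_y-2\theta)(D_y-\theta)D_y(D_y+\theta)(D_y+2\theta)=D_y^5+(10\theta_y-5\theta^2)D_y^3+\cdots$.
The part of $D_t\rho\simeq0$ with one derivative gives $\cL(m/h)=0$.

We will apply Lemma \ref{shift} only when $\mu\ne0$, or when $A$ is constant and
$2b+3qb_q\ne0$. In both situations $\omega_-$ is not linear. In the second, this is
because (\ref{disp}) has a root $y$ independent of $z$ only if $2b+3qb_q=0$.

\subsubsection*{Case (a): $h_q=0$}

Here $b=qh^{-5}+n(p)$. By Lemma \ref{zero}, every conserved function of $(p,q)$ is a
polynomial in $q$. If $A_q\ne0$, then (\ref{Zaff}) and $\cL p=b_p-A_q$ also show:
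\begin{gather}\label{star}
\text{a conserved }\varphi(p)\text{ is affine, and is constant unless }A_q=b_p .
\end{gather}

\emph{(a1) $h'\ne0$, $A_q\ne0$.} By (\ref{star}), $h$ is affine and $A_q=b_p$. Then
$\mu_{qq}=-20h'^2h^{-7}$, so $\mu^{-1/3}$ is not a polynomial in $q$. This is a
contradiction.

\emph{(a2) $h'\ne0$, $A_q=0$.} The equation $\cL h=0$ gives $(h^2)''=0$ and
$n\propto h'^2$. The functions of $p$ annihilated by $\cL$ are spanned by $1$ and $h$,
and $p/h$ is one of them. This forces $h^2\propto p$. By Lemma \ref{zero}, $A$ is
affine in $h'$. So the system is homogeneous, and $V_{12}=2b+3qb_q\ne0$. Its shift by
$p_0\ne0$ violates $h^2\propto p$, contrary to Lemma \ref{shift}.

\emph{(a3) $h$ constant.} Write $b=b_1q+n(p)$. Now $m$ itself is conserved. If
$A_q=0$, then $m=10p$, so $n'=0$.

Let $A_q\ne0$, and apply Lemma \ref{zero} to $m$. If $\beta\ne0$, then $A$ is affine
in $b$ and $p$, so $m_q=0$, which is impossible. Hence $\beta=0$ and
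$\alpha n'=c_1A_q$. If $\alpha\ne0$, then $m_q\ne0$, so $n'\ne0$; but then $A_q$
depends only on $p$, and $m_q=0$. Thus $m=m(p)$. By (\ref{star}), either $A_q=n'$ or
$m$ is constant. In both cases $A_q=u(p)$. Since $\mu_q=u'$, and $\mu^{-1/3}$ is a
polynomial in $q$ unless $\mu=0$, the function $u$ is constant.

So $A=uq+a(p)$, and we have two possibilities:
\begin{enumerate}
\item[(1)] $n'=u$, where $u$ may be zero;
\item[(2)] $m$ and $n''\ne0$ are constant; then $\mu$ is constant by (\ref{star}), and
$a$ is quadratic.
\end{enumerate}
Write $\omega_+=-\frac13b_1(k^5+mk^3+m_2k+\cdots)$. By (\ref{series}), $k_3$ is an
affine function of $m^2/5-m_2$, and (\ref{disp}) gives
\begin{gather*}
\Phi:=\tfrac13b_1(\tfrac15m^2-m_2)=(6u+5n')q+\chi(p),\\
\chi=\tfrac1{15}b_1m^2-\tfrac{16}3b_1p^2+a+2pa'+(m-12p)\mu+2n(u+n')/b_1 .
\end{gather*}
The coefficient of $q$ in $\cL\Phi=0$ gives $b_1\chi''=4n''(n'-u)$. In case (2) this
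contradicts $b_1\chi'''=6n''^2$. In case (1) it gives $\chi''=0$. For $u=0$ we have
$\chi=\frac43b_1p^2+a$, and for $u\neq0$ we have $\cL\Phi=11u(2a'+\frac{16}3b_1p)$.
Either way $\mu'=a''=-\frac83b_1$. Then $\cL\mu^{-1/3}=\Gamma_3(\mu^{-1/3})''\ne0$,
contrary to (\ref{three}).

\subsubsection*{Case (b): $h_q\ne0$}

By Lemma \ref{zero}, $g:=h_q=\alpha b+\beta$. Keep $p$ constant and regard $v=1/h$ as
a function of $b$, so that $v_b=-gv^{-3}$. The terms with seven derivatives in
$D_t\rho\simeq0$ give $(2vv_{xx}-v_x^2)\,g\,D^5b\simeq0$, that is,
\begin{gather*}
(f_1b_{xx}+f_2b_x^2)D^5b\simeq0,\qquad f_1=-2g^2v^{-2},\qquad
f_2=-2\alpha gv^{-2}-7g^3v^{-6}.
\end{gather*}
The part that is cubic in a perturbation of $b$ is equivalent to
$\frac12(3f_1'+4f_2)\,b_xb_{xxx}^2$. Since
$3f_1'+4f_2=-20gv^{-2}(\alpha+2g^2h^4)$, we get $h_q^2=-\frac12\alpha h^{-4}$. After
rescaling $h$,
\begin{gather*}
Q=q-q_0(p),\qquad h=3cQ^{1/3},\qquad h_q=B:=cQ^{-2/3},\qquad b=B+b_0,
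\end{gather*}
with constants $c\ne0$ and $b_0$. Put $s=q_0'$ and $B'=dB/dQ$.

\emph{(b1) $s\ne0$.} Apply Lemma \ref{zero} to $h$, with $h_p=-sB$ and
$\gamma=-\frac23b_0b$. Whether or not $A_q$ vanishes, it gives, up to a constant,
\begin{gather*}
A=\epsilon sB+a_1p,\qquad a_1s=-\tfrac23b_0,
\end{gather*}
with constants $\epsilon$ and $a_1$. Then
\begin{gather*}
\cL h=(1+\epsilon)(3q_0s'-s^2)BB'
+(3a_1q_0-2a_1ps-\tfrac{16}3b_0p-2b_0s^2)B'+2b_0s'B,
\end{gather*}
and the three terms vanish separately. If $b_0\ne0$, then $s$ is constant and the
coefficient of $pB'$ is $-6b_0$. Hence $b_0=a_1=0$.

Now $\mu=\epsilon s'B$. If $\mu\ne0$, then $\mu^{-1/3}$ is proportional to $Q^{2/9}$,
and its $q$-derivative is not affine in $b$. So either $\epsilon=0$, or $s$ is constant
and $\epsilon=-1$. In both cases $m=10(p-p_1)$ with the constant
$p_1=-\frac3{10}\epsilon s^2$. From
\begin{gather*}
\Gamma(Q,Q)=-(\tfrac{16}3p+2s^2)B,\qquad \cL p=-(1+\epsilon)sB',\\
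2\Gamma(p,Q)=\big(2\epsilon ps^2+3(1-\epsilon)qs+\tfrac{16}3p^2\big)B'+4sB
\end{gather*}
and $\cL h=0$, we find that $\cL(m/h)=0$ means
\begin{gather*}
\tfrac{16}3pp_1-2(p-p_1)s^2+2\epsilon ps^2+3(1-\epsilon)q_0s=0 .
\end{gather*}
For $\epsilon=-1$ the coefficient of $p$ is $\frac{18}5s^2\ne0$. For $\epsilon=0$ we
get $q_0\propto p^{3/2}$. This system is homogeneous, with
$V_{12}=2b+3qb_q\neq0$, and its shifts violate $q_0\propto p^{3/2}$. Lemma \ref{shift}
excludes it.

\emph{(b2) $q_0$ constant.} Equation (\ref{Z3}) for $h$ gives $b_0=0$, and then
$\cL h=3q_0B'A_p$. Let $q_0\ne0$. Then $A_p=0$, and the $p$-independent part of
$\cL(p/h)$ is proportional to $q_0A_qQ^{-4/3}$. So $A$ is constant. This is
{\bf family 2}.

Let $q_0=0$. Then (\ref{disp}) factorises:
\begin{gather}\label{factor}
\omega_+=k\big(A-\tfrac13b_q(z+2p)(z+8p)\big),\quad
\omega_-=A_pk^3+\nu k,\quad \nu=A+\Theta A,\quad V\Theta=\nu\Theta .
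\end{gather}
If $A=F(p)$ is not constant, Lemma \ref{zero} for $\tilde h=F'^{-1/3}$ gives
$\tilde h''\propto\tilde h^{-3}$, so $(\tilde h^2)'''=0$. Together with constant $A$,
this is {\bf family 3}. It remains to exclude $A_q\ne0$.

\emph{(b3) $q_0=0$, $A_q\ne0$, $A_p\ne0$.} Apply Lemma \ref{zero} to
$\tilde h=A_p^{-1/3}$. If $\beta\ne0$, then $A_p$ is constant, which is impossible. So
$\beta=0$ and $\tilde h_{pq}=0$. Hence $c_1=c_2=0$, and $\cL\tilde h=-c_3A_q$ gives
$c_3=0$. With $r=q^{1/3}$ we obtain $\tilde h=d_1r+d_0$ and $A=p\tilde h^{-3}+a(r)$,
where $d_0,d_1$ are constants. The dispersionless flux of $r$ is
$rA-\frac89cp^2r^{-4}$, so (\ref{k1}) reads
\begin{gather*}
3k_1=-\tfrac89cd_1p^2r^{-4}\tilde h-d_0\tilde hA-\tilde h^2\Theta A .
\end{gather*}
Write $\cL=\cL_A+\cL_b$ for the parts linear in $A$ and in $b$. The part $\cL_A$ does
not raise the degree in $p$ and annihilates all functions of weight one, while
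\begin{gather}\label{Lb}
\cL_b(p^jr^l)=-\tfrac{16}{27}c\,l(l+2j-1)\,p^{j+1}r^{l-8}.
\end{gather}
The coefficient of $p^3$ in $\cL k_1$ gives $d_0d_1=0$.

If $d_1=0$, then $k_1$ is affine in $3A_pp+a+ra'$. The coefficient of $p$ in $\cL k_1$
shows that $a+ra'$ is affine in $r$. What remains is $A_pA_q=0$, a contradiction.

If $d_0=0$, then $3k_1+d_1^2r^3a'$ has weight one. So $\cL(r^3a')=0$, and by
(\ref{Lb}) we have $a=a_1r^{-1}+a_2r^{-2}$, up to a constant. Thus $k_1=k_1^0+g_0$,
where $g_0=\frac23d_1^2a_2$ and $k_1^0$ has weight one and contains $p^2r^{-3}$.
Contracting (\ref{series}) with $\Theta$ and using (\ref{factor}) gives
$\Theta(k^2)=2k^2-2\Theta\nu/(3A_p)+O(\lambda^{-3})$. So $k_1^2+2\tilde hk_3$ has
weight two, and
\begin{gather*}
k_3=(\text{weight one})-\frac{2g_0k_1^0+g_0^2}{2d_1r}.
\end{gather*}
By (\ref{Lb}), the coefficient of $p^3$ in $\cL k_3$ gives $g_0=0$. Hence
$A=d_1^{-3}p/q+a_1q^{-1/3}$, and the system is homogeneous with $V_{12}=2pA_q\ne0$. A
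shift adds a multiple of $r^{-3}$ to $a$, which we have just excluded. This
contradicts Lemma \ref{shift}.

\emph{(b4) $q_0=0$, $A_q\ne0$, $A_p=0$.} Here $\omega_-=\nu k$. Contracting
(\ref{dag}) with $\Theta$ gives $\Theta\nu=0$, because $\Omega_-$ has degree greater
than one. So, up to a constant, $A=a_1v$ with $v=q^{-1/3}$ and $a_1\ne0$. Put
$R=\frac23c(p_{xx}+4p^2)+\frac34a_1v^{-4}$. The identity
\begin{gather*}
\Delta(v^2)=2v(D^2+8p)Ev+10v_x(Ev)_x+20v_{xx}Ev
\end{gather*}
gives
\begin{gather*}
p_t=a_1Ev,\qquad R_t=-\frac{10ca_1}{3v}\big(v_x(Ev)_x+2v_{xx}Ev\big).
\end{gather*}
Use $p$ and $R$ as unknowns. Then $\delta R$ is the mode $\omega_-=0$. Waves with
$\delta R=0$ have the odd quintic dispersion law $\omega=\omega_+$, and satisfy
$\delta v\propto(z+8p)\delta p$ and $a_1\delta(Ev)=\omega\,\delta p$. On two such waves,
with wave numbers $l_1$ and $l_2$, the quadratic part of $R_t$ is proportional to
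\begin{gather*}
T=\omega(l_2)(l_1^2+8p)\,l_1(l_2+2l_1)+\omega(l_1)(l_2^2+8p)\,l_2(l_1+2l_2).
\end{gather*}
If $\omega(l_1)+\omega(l_2)=0$, the quadratic part of $R_{t\tau}=R_{\tau t}$ gives
\begin{gather*}
\big(\Omega_+(l_1)+\Omega_+(l_2)-\Omega_-(l_1+l_2)\big)\,T=0 .
\end{gather*}

Let $\zeta=e^{2\pi i/5}$, and let $\xi_j\sim\zeta^j\xi_0$ be the five solutions of
$\omega(\xi)=\omega(\xi_0)$ for large $\xi_0$. Take $(l_1,l_2)=(\xi_i,-\xi_j)$ with
$i\ne j$. The leading part of $T/\omega(l_1)$ is
$(l_2^2-l_1^2)(2l_1^2+l_1l_2+2l_2^2)\ne0$. Therefore
$\Omega_-(\xi_i-\xi_j)=\Omega_+(\xi_i)+\Omega_+(-\xi_j)$, and so
\begin{gather*}
\Omega_-(\xi_0-\xi_2)+\Omega_-(\xi_1-\xi_3)=\Omega_-(\xi_0-\xi_3)+\Omega_-(\xi_1-\xi_2).
\end{gather*}
If $\Omega_-$ has degree $N$, the leading terms give
$1+\zeta^N-(-\zeta^3)^N=\zeta^N(1+\zeta)^{-N}$. The left-hand side takes finitely many
values. None of them is zero, since three tenth roots of unity cannot sum to zero. The
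right-hand side tends to zero as $N\to\infty$. So $N$ is absolutely bounded, and this
case is excluded.

\subsection{Fourth-order dispersion: $b=b(p)$ and $A_qb'\ne0$}

After conjugation by $\operatorname{diag}(1,D)$, the operator $K_*$ has order four and
leading eigenvalues $\pm a$, with $a^2=-\frac13A_qb'$. The coefficient of $D^3$ in
$\Lambda_\pm$ is $\frac12A_p$ plus terms linear in $p_x$ and $q_x$. Every term of
(\ref{J}) has an odd number of derivatives, so the even and odd parts of a density are
conserved separately. By Lemma \ref{canon}, both $h=a^{-1/4}$ and $h^4A_p$ are conserved.

For any conserved $\varphi(p,q)$, Lemma \ref{zero} gives
\begin{gather}\label{II}
\varphi_q=\alpha b+\beta,\qquad \varphi_p=c_1A+c_3,\qquad c_1A_q=\alpha b',\qquad \beta b''=0 .
\end{gather}
Take $\varphi=h$. If $\alpha\ne0$, then $A_q$ depends only on $p$, so $h_q=0$, which is
impossible. Hence $h$ is affine in $(p,q)$.

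From (\ref{disp}) we have $\omega_+/a=k^4+e_0k^3+e_1k^2+e_2k+e_3+\cdots$, where
\begin{gather*}
e_0=\frac{A_p}{2a},\qquad e_1=6p+\frac b{b'}+\frac b{A_q}+\frac{e_0^2}2,\qquad
ae_2=A+pA_p+\tfrac32q(A_q+b').
\end{gather*}

\emph{Let $h_q\ne0$.} Then $b''=0$, and $A_q$ is a multiple of $h^{-4}$. The
$q$-derivative of $\cL h=h_p(b'-A_q)+2h_qA_p=0$ gives $h_p=0$, and then $A_p=0$. Now
$k_1\propto e_1/h$ is affine in $p$. Its coefficient of $p$ is $7/h+b'/(hA_q)$, whose
second $q$-derivative is not zero. Since $\Gamma_2$ is quadratic in $p$, the coefficient
of $p^3$ in $\cL k_1$ is not zero.

\emph{Let $h=h(p)$ be non-constant.} Then $\cL h=0$ gives $A_q=b'$, so
$b'\propto h^{-2}$. Hence $(h^4A_p)_q=h^4b''$ is a non-zero multiple of $h$. It is not
affine in $b$, contrary to (\ref{II}).

\emph{Let $h$ be constant.} Then $A_qb'$ is constant and $A_p$ is conserved. If
$b''\ne0$, then (\ref{II}) for $A_p$ gives $\alpha=\beta=0$. So $A_{pq}=0$, and $b''=0$
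after all. Thus $b=b_1p+b_0$, and $A_q=A_1$ is constant. By (\ref{II}), $A_p$ is affine
in $p$, and $A_{pp}(b_1-A_1)=0$. Up to a constant,
\begin{gather*}
-4k_1=e_1-\tfrac38e_0^2=(7+b_1/A_1)\,p+\tfrac18e_0^2,\qquad
\cL\varphi(p)=(b_1-A_1)\varphi'-2(b+A_1p)\varphi''.
\end{gather*}
So $\cL k_1=0$ shows that $A_p$ is constant and that $b_1=A_1$ or $b_1=-7A_1$.

If $b_1=-7A_1$, then $e_0$ and $e_1$ are constant and $e_2$ is affine. Up to affine
terms, (\ref{disp}) gives $e_3=(28+12b_1/A_1)p^2=-56p^2$, so $k_3=14p^2$. But $\cL$ maps
affine functions to constants, and $\cL p^2=8A_1p+\text{const}$. This is a contradiction.

If $b_1=A_1$, then $k_2$ is affine and contains $q$. Since $\cL p=0$ and $\cL q=2A_p$, we
get $A_p=0$. This is {\bf family 1} with $c_1\neq0$.

\subsection{Dispersion of order at most three: $b_q=0$ and $A_qb_p=0$}

Let $\mu$ and $\tilde\mu$ be the roots of $\mu^2-A_p\mu+\frac23b(A_q+b_p)=0$. When they
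are non-zero, put $h=\mu^{-1/3}$ and $\tilde h=\tilde\mu^{-1/3}$. If $\mu\ne\tilde\mu$,
then $\omega=\mu k^3+\nu k+\cdots$, where
\begin{gather}\label{nu}
(\mu-\tilde\mu)(\nu-A)=\mu\big(2pA_p+3q(A_q+b_p)\big)-\tfrac43b^2-10p\mu\tilde\mu .
\end{gather}
If $\mu=\tilde\mu$, then
\begin{gather}\label{ell}
\omega_\pm=\mu k^3\pm\tfrac12\sqrt\ell\,k^2+\cdots,\qquad
\ell=12\mu q(A_q+b_p)-24\mu^2p-\tfrac{16}3b^2,
\end{gather}
and $k_0\propto\sqrt\ell/\mu$ when $\mu\ne0$. We will use the form
$\Pi(\mu,\tilde\mu)=5\mu^2+14\mu\tilde\mu-\tilde\mu^2$. The equations
$\Pi(\mu,\tilde\mu)=\Pi(\tilde\mu,\mu)=0$ have only the zero solution.

\subsubsection*{Case (a): $A=A(p)$, $b=b(p)$, $b'\ne0$}

Both roots are non-zero. Define $\xi$ by $d\xi=\sqrt b\,dp$. The equations
$\cL h=\cL\tilde h=0$ say that $h$ and $\tilde h$ are affine in $\xi$. The function
$\eta=b^{5/2}$ satisfies $\eta_\xi=\frac{15}4(h\tilde h)^{-3}$. It therefore continues
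analytically wherever $h\tilde h\ne0$, and its zeros there are simple. For
$\varphi=m(p)q+n(p)$, the coefficient of $q$ in $\cL\varphi$ is $4b'm'-2bm''$.

Let $\mu\ne\tilde\mu$. By (\ref{k1}) and (\ref{nu}), $k_1=mq+n$ with
\begin{gather*}
3m=2bhh'-\frac{3h^2\mu b'}{\mu-\tilde\mu}
=\eta^{-2/5}\big(2\eta hh_\xi-\tfrac92\psi\big),\qquad \psi=\frac1{h(\tilde h^3-h^3)}.
\end{gather*}
The condition $m'\propto b^2$ becomes, with a constant $C$,
\begin{gather}\label{eta}
4hh_\xi\eta_\xi+C\eta-15\psi_\xi+6\psi\eta_\xi/\eta=0 .
\end{gather}
If $\tilde h/h$ is not constant, then $\psi$ has a simple pole at a point where
$h\tilde h\neq0$. The double pole in (\ref{eta}) cannot cancel, since $\eta_\xi/\eta$ has
residue $0$ or $1$. So $\tilde h/h$ is constant. Then (\ref{eta}) shows that $\eta$ has
no zero with $h\ne0$.

Let $\mu=\tilde\mu$. Then $k_0^2\propto\varphi=\ell/\mu^2=mq+n$ with $m=18\mu/b$. The
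equation $\cL k_0=0$ reads $\Gamma(\varphi,\varphi)=2\varphi\cL\varphi$, and its
coefficient of $q^2$ is $4bmm''-2bm'^2-5b'mm'=0$. So $(\sqrt m)'\propto b^{5/4}$, that is,
$15h_\xi\eta+2h\eta_\xi=Ch^{5/2}\eta^{3/2}$. Again $\eta$ has no zero with $h\ne0$.

In both cases it follows that $h$ is not constant and $\eta\propto h^{-5}$. With
$P=p-p_0$ and constants $c$, $\mu_1$, $\mu_2$, we get
\begin{gather*}
b=c/P,\qquad \mu=\mu_1P^{-3/2},\qquad \tilde\mu=\mu_2P^{-3/2},\qquad
A=-2(\mu_1+\mu_2)P^{-1/2},\qquad \mu_1\mu_2=-\tfrac23c^2 .
\end{gather*}
For $\mu_1=\mu_2$ this is {\bf family 5}. Otherwise, up to a constant factor and a
multiple of $h$,
\begin{gather*}
k_1=c(4\mu_1-\mu_2)\,q/P-p_0(3\mu_1^2-8\mu_1\mu_2-\mu_2^2)P^{-1/2}.
\end{gather*}
Since $\cL(q/P)=-2p_0A'/P^2$ and $\cL P^{-1/2}=-cP^{-7/2}$, the two branches give
$p_0\Pi(\mu_1,\mu_2)=p_0\Pi(\mu_2,\mu_1)=0$. So $p_0=0$, and the system is homogeneous
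with $V_{12}=2b\neq0$. This contradicts Lemma \ref{shift}.

\subsubsection*{Case (b): $b$ constant, $A_q\ne0$}

Both roots are again non-zero. Let $\mu=\tilde\mu$, and rescale $t$ so that $b=\frac32$.
Then $A_p=2\mu$ and $A_q=\mu^2$. If $\mu$ is constant, we have {\bf family 4}. If not,
$\mu_q=\mu\mu_p$ gives $p+\mu q=n(\mu)$ for some function $n$. Use $\mu$ and
$d=n'(\mu)-q$ as coordinates. Then $\ell$ depends on $d$, and
\begin{gather*}
\mu_p=\frac1d,\quad \mu_q=\frac\mu d,\quad \mu_{pp}=-\frac{n''}{d^3},\quad
\mu_{pq}=\frac1{d^2}-\frac{\mu n''}{d^3},\quad \mu_{qq}=\frac{2\mu}{d^2}-\frac{\mu^2n''}{d^3}.
\end{gather*}
The coefficient of $1/d$ in $\cL h$ is $-9\mu^2(\mu h_{\mu\mu}+2h_\mu)$. It is not zero
for $h=\mu^{-1/3}$, so this is excluded.

Let $\mu\ne\tilde\mu$. By Lemma \ref{canon}, $h$ and $\tilde h$ are conserved. Suppose
that $h$ is not affine. Then $(c_1,c_2)\ne(0,0)$ in (\ref{Zaff}). Put $e_1=c_1$,
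$e_2=-3c_2/(2b)$, $\xi=e_1p+e_2q$ and $\partial=e_2\partial_p-e_1\partial_q$. The
compatibility of (\ref{Zaff}) says that $\delta=\partial A$ is constant. So $A_p$, $A_q$
and $h$ are functions of $\xi$, and $\partial h_p=0$ gives $e_1\delta=\frac23be_2^2$. Now
\begin{gather*}
\cL h=h''\,\Gamma(\xi,\xi)+h'(\delta+e_2A_p),\qquad
\Gamma(\xi,\xi)=\delta(2e_1p+3e_2q)-\tfrac{16}3be_2^2p-2be_1^2 .
\end{gather*}
Hence $0=\partial\,\Gamma(\xi,\xi)=-6be_2^3$. Then $e_2=\delta=0$ and $A_q=0$, a
contradiction. So $h$ and $\tilde h$ are affine.

Suppose that $h$, say, is not constant. The equation $\cL h=2h_qA_p-h_pA_q=0$ shows that
$h_q\ne0$ and that $h^3+\tilde h^3=A_p/(\mu\tilde\mu)$ is constant. For affine functions
this constant must be zero, so $A_p=h_p=0$. Then (\ref{k1}) and (\ref{nu}) give
\begin{gather*}
k_1=-\tfrac89bhh_qp^2-\tfrac53p/h+(\text{a function of }q).
\end{gather*}
The coefficient of $p^2$ in $\cL k_1$ is $\frac{80}9b(1/h)_{qq}\ne0$, a contradiction.

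So $A$ is affine, and $k_1$ is affine in $\nu$. By (\ref{nu}),
\begin{gather*}
(\mu-\tilde\mu)\nu=(3\mu^2-8\mu\tilde\mu-\tilde\mu^2)p+(4\mu-\tilde\mu)A_qq+\text{const},
\qquad (\mu-\tilde\mu)\cL\nu=A_q\,\Pi(\mu,\tilde\mu).
\end{gather*}
This cannot vanish on both branches.

\subsubsection*{Case (c): $b$ constant, $A=A(p)$}

If $A$ is constant, we have {\bf family 1} with $c_1=0$. Otherwise take $\mu=A'$ and
$\tilde\mu=0$. The equation $\cL h=0$ gives $h''=0$. If $h'\ne0$, then
\begin{gather*}
k_1=\tfrac23bhh'q+\tfrac49b^2h^5+(\text{a Laurent polynomial in $h$ of degree at most two}),
\end{gather*}
and the term in $h^3$ of $\cL k_1$ does not cancel. If $h'=0$, rescale $t$ so that $A=p$.
Then $\omega=k^3+(3p-\frac43b^2)k+6bq/k+\cdots$, where we omit from the coefficient of
$1/k$ an affine function of $p$. From (\ref{series}) we find, up to constants, $k_1=-p$
and $\sigma_1=-\frac32p^2-2bq$. Hence $3k_3=-\frac32p^2-8bq$, up to an affine function of
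$p$, and $3\cL k_3=-10b\ne0$.

This completes the proof that (ii) implies (iii).

\section{The hierarchies}

Since (i) obviously implies (ii), it remains to show that (iii) implies (i). We use
energy-dependent versions of (\ref{L}), in the manner of \cite{AFL}.

Let $(\sP,\sQ)$ be affine functions of $(p,q)$, with coefficients that are Laurent
polynomials in $\lambda$, and equal to $(p,q)$ at $\lambda=1$. Let $L_\lambda$ and
$J_\lambda$ be $L$ and $J$ with $(\sP,\sQ)$ in place of $(p,q)$. A flow has
\emph{Lax form} if $(\sP,\sQ)_\tau=J_\lambda Y$ for a Laurent polynomial
$Y=(A(\lambda),b(\lambda))$. It is then the flow (\ref{flow}) with coefficients $Y(1)$.
We need two facts.

The first is standard \cite{Dickey}. Suppose that a root of $\xi^3+2\sP\xi+\sQ=0$ is
simple to leading order as $\lambda\to\infty$ or $\lambda\to0$. Then $L_\lambda\psi=0$
has a unique formal solution $\chi=\psi_x/\psi$ with that leading term, and its
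coefficients are differential polynomials. They are conserved by every flow of Lax form,
because $\chi_\tau=(\psi_\tau/\psi)_x$. The same identity for arbitrary $Y$, together with
the skew-symmetry of $J_\lambda$, gives
$J_\lambda(\delta\chi/\delta\sP,\delta\chi/\delta\sQ)^T=0$.

The second concerns eigenvalues. Choose $\lambda=\lambda(k)$ so that
\begin{gather}\label{curve}
(z+2\sP)^2(z+8\sP)+27\sQ^2=0 .
\end{gather}
In (\ref{M}), written for $(\sP,\sQ)$, the row $(3\sQ,-z-2\sP)$ annihilates the second
matrix and is a left eigenvector of the first. So it is a left eigenvector for every flow
of Lax form, with eigenvalue
\begin{gather}\label{eig}
\Omega=k\left(A(\lambda)-\frac{6\sQ\,b(\lambda)}{z+2\sP}\right).
\end{gather}

Families 1, 2 and 3 are Hamiltonian for $J$. Hence the variational gradient of any of
their conserved densities defines a symmetry (\ref{flow}).

\subsection{Family 1}

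This is the classical Boussinesq hierarchy. Take $\sP=p$ and $\sQ=q+\lambda-1$. The system
has Lax form with $Y=(c_1(q-3\lambda+3),\,c_1p+c_2)$. The terms of $\chi$ with exponents in
$-\frac13+\mathbb Z$ are $\lambda^{-1/3}\sum_{j\ge0}K_j\lambda^{-j}$, with $K_0\propto p$.
Since $J_\lambda$ is linear in $\lambda$, the gradient of $\sum_{j\le n}K_j\lambda^{n-j}$
defines a flow of Lax form, and this flow is a symmetry. The two roots of (\ref{curve}) grow
like $k^3$ and give different eigenvectors. By (\ref{eig}) the height is $3n+1$.

\subsection{Families 2 and 3}

Put $Q=q-q_0$, with $q_0=0$ for family 3, and take
\begin{gather*}
\sP=p,\qquad \sQ=\lambda Q+q_0/\lambda,\qquad \zeta=\lambda^2 .
\end{gather*}
For $q_0\ne0$ this is, up to rescaling and inverting $\lambda$, the spectral problem of the
fifth-order system of Mikhailov, Novikov and Wang \cite{MNW07,Serg,HNV}. For
$Y=(A,C/\lambda)$ the Lax form reads
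\begin{gather}\label{pencil}
\begin{aligned}
p_\tau&=EA+(3QD+2Q_x)C+3q_0\zeta^{-1}C_x,\\
Q_\tau&=(3QD+Q_x)A+\zeta^{-1}\big(3q_0A_x-\tfrac13\Delta C\big).
\end{aligned}
\end{gather}
The two families have this form, with $C=c\zeta Q^{-2/3}$ and with $A=0$ or $A=F(p)$.

The right-hand side of (\ref{pencil}) vanishes on $(\delta\chi/\delta p,\delta\chi/\delta Q)$.
The same is true if we keep only the terms of $\chi$ with exponents in $\frac13+2\mathbb Z$.
These are
\begin{gather*}
\lambda^{1/3}\sum_{j\ge0}K_j\zeta^{-j}\quad(\lambda\to\infty),\qquad
\lambda^{1/3}\sum_{j\ge0}\tilde K_j\zeta^{j}\quad(\lambda\to0,\ q_0\ne0),
\end{gather*}
with $K_0\propto Q^{1/3}$ and $\tilde K_0\propto p$. Since (\ref{pencil}) is linear in
$\zeta^{-1}$, the gradients $(A,C)$ of
\begin{gather}\label{trunc}
\sum_{j<n}K_j\zeta^{n-j}\qquad\text{and}\qquad\sum_{j\le n}\tilde K_j\zeta^{j-n}
\end{gather}
define flows of Lax form. They are symmetries, because the densities are conserved.

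For $q_0\ne0$, equation (\ref{curve}) has one root $\zeta$ of degree $6$ in $k$ and one of
degree $-6$, and they give different eigenvectors. By (\ref{eig}), the first flow has degree
$6n-1$ at the first root and at most one at the second. The second flow has degree $6n+1$ at
the second root and at most one at the first. Their sum has height $6n-1$.

For $q_0=0$ the first flow has $p_\tau=0$. So $\Omega_+$ has degree $6n-1$ and $\Omega_-=0$.
Let $G(S,S_x,\ldots)$ define a symmetry of high order of the scalar equation (\ref{scalar}),
as recalled in Section 1. For $F=0$ take any high derivative of $S$. The flow with
coefficients $(G(p,p_x,\ldots),0)$ commutes with $(F(p),0)$. It also commutes with
$(0,cq^{-2/3})$, because that flow fixes $p$ and is invariant under all changes of $x$. Its
eigenvalue $\Omega_+$ is linear in $k$. Its eigenvalue $\Omega_-$ has high degree, since the
leading coefficient of a scalar symmetry is a constant times a power of $F'$ (and is constant
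for $F=0$). Sums of the two kinds of symmetry therefore have unbounded height.

\subsection{Family 4}

Rescale $x$ and $t$ so that $\mu=1$ and $b=\frac32$. Put $\zeta=\lambda^2$ and
\begin{gather*}
S_1=p+\tfrac32,\qquad S_2=-\tfrac23(q-2p-1),\qquad T=2S_1-\tfrac32S_2=q+2,\\
\sP=S_1-\tfrac32\zeta,\qquad \sQ=\lambda(T-2\zeta).
\end{gather*}
Let $E_i$ and $\Delta_i$ be $E$ and $\Delta$ with $S_i$ in place of $p$. The operator
$L_\lambda$ is conjugate to $E_1-3\lambda(D^2+\frac12S_2)$, so this spectral problem is of the
type found in rational reductions of the KP hierarchy \cite{Kri}. For
$Y=(X-2\zeta B,\lambda B)$ the Lax form reads
\begin{gather}\label{pencil4}
\begin{aligned}
S_{1,\tau}&=E_1X+\zeta\big[(3TD+2T_x-2E_1)B-3X_x\big],\\
-\tfrac32S_{2,\tau}&=(3TD+T_x-2E_1)X-\tfrac13\Delta_1B+9\zeta E_2B .
\end{aligned}
\end{gather}
The choice $X=9\zeta+T+2S_1$, $B=\frac32$ has Lax form, and $Y(1)=(2p+q+11,\frac32)$ is our
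system. It becomes
\begin{gather}\label{twoS}
S_{1,t}=E_1(4S_1-\tfrac32S_2),\qquad S_{2,t}=E_2(6S_1-2S_2).
\end{gather}
This is Hamiltonian for the operator $\operatorname{diag}(E_1,-4E_2)$, with density
$2S_1^2-\frac32S_1S_2+\frac14S_2^2$.

Use the simple root $\xi\sim2\lambda$. The odd negative powers in $\chi$ are
$\lambda^{-1}\sum_{j\ge0}K_j\zeta^{-j}$, with $K_0=-\frac19(4S_1+T)$. The gradient of $\chi$
gives a series $\sum_j(X_j,B_j)\zeta^{-j}$ on which the right-hand side of (\ref{pencil4})
vanishes, where
\begin{gather*}
X_j=\frac{\delta K_j}{\delta S_1},\qquad B_0=0,\qquad B_{j+1}=-\frac23\frac{\delta K_j}{\delta S_2}.
\end{gather*}
Hence $\sum_{j\le n}(X_j,B_j)\zeta^{n-j}$ defines a flow of Lax form, namely
\begin{gather*}
S_{1,\tau}=E_1X_n=E_1\frac{\delta K_n}{\delta S_1},\qquad
S_{2,\tau}=6E_2B_{n+1}=-4E_2\frac{\delta K_n}{\delta S_2}.
\end{gather*}
It commutes with (\ref{twoS}), because $K_n$ is conserved.

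Equation (\ref{curve}) is quadratic in $\zeta$, with top part $z(z-9\zeta)^2$. So both roots
behave as $z/9$. They belong to different branches: (\ref{eig}) makes $\omega/k$ rational in
$z$ and $\zeta$, while by (\ref{ell}) the functions $\omega_\pm/k$ are conjugate and irrational
in $z$. With $X_0=-\frac23$ and $B_1=-\frac19$, formula (\ref{eig}) gives
$\Omega_\pm\sim-\frac23k(z/9)^n$. The height is $2n+1$.

\subsection{Family 5}

Write family 4 and its symmetries with the independent variable $y$. Each of these flows
satisfies $S_{1,\tau}=E_1X$ for a differential polynomial $X$. Introduce $x(y)$ by
\begin{gather}\label{constraint}
\{x,y\}+p_0x_y^2=S_1,\qquad x_\tau=Xx_y .
\end{gather}
The two equations are compatible. The extended symmetries still commute with the extended
system. Indeed, a commutator acts on $x$ by $Zx_y$, where $Z$ is a differential polynomial with
$E_1Z=0$, and so $Z=0$.

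Now take $x$ as the independent variable, and let $p,q$ be the invariants of $\bu(x)$. The first
equation in (\ref{constraint}) becomes $x_y^2(p-p_0)=-\frac32$. Thus $x_y$, and with it $S_1$ and
$S_2$, are differential polynomials in $(p,q)$ with analytic coefficients. A flow with
coefficients $(A,b)$ becomes the flow with coefficients $(x_y(A-X),\,x_y^2b)$. For the system
itself $A-X=6$, so we obtain
\begin{gather*}
A=6x_y,\qquad A^2=-\frac{54}{p-p_0},\qquad b=-\frac9{4(p-p_0)} .
\end{gather*}
Rescaling $t$ and choosing the sign of $x_y$ give all of family 5.

Constant states correspond to constant states, and the transformation is invertible on linear
waves with generic $k$. It rescales $k$ and changes $\Omega_\pm$ by a term linear in $k$. The
heights are therefore unchanged. This completes the proof of Theorem \ref{main}. \qed

\section{Concluding remarks}

Theorem \ref{main} extends the classification of (\ref{scalar}) to the two-variable Möbius
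transformation, and so answers the question of \cite{EEN22} for the class (\ref{class}). The
scalar list reappears inside family 3. Families 2, 4 and 5 have genuinely coupled invariants and
do not belong to family 1, the Boussinesq flows. The spectral problems in Section 5 are of known
types, and we do not claim that the induced hierarchies are new. The contribution is the complete
list of invariant systems and the fact that one symmetry detects it.

The theorem concerns autonomous Möbius-invariant symmetries that are regular at a constant state
and have high order on both branches. We have not studied singular symmetries, or the
reparametrisation flows with $b\equiv0$. Coefficients that depend on derivatives of $p$ and $q$,
among them general functions of $\omega_{41}$ and $\omega_{42}$, are also outside the class. These
cases, and the second-order systems of \cite[Example 2.1]{EEN22}, remain to be classified.

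\end{document}
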